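\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}^*}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mrl}{\operatorname{mrl}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Money Burning Does Not Improve Mediated Communication When the Conflict Is Small}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Does a mediator have any use for burned money? Under transparent motives she generically does. We show that the answer is reversed in the quadratic Crawford--Sobel model. For every positive Lipschitz prior density on a compact interval and every sufficiently small bias, the Sender's value is exactly the same with and without money burning, and every mechanism that burns is strictly suboptimal. This holds even for priors under which burning improves unmediated communication. For larger biases, we find the exact thresholds at which mediation, with and without burning, ceases to benefit the Sender. For unbounded types with a decreasing hazard rate, we solve the problem at every bias; there it is the mediator that is redundant.

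\medskip
\noindent\textbf{Keywords:} mediated communication, money burning, cheap talk, mechanism design\\
\textbf{JEL Classification:} D82, D83
\end{abstract}

\section{Introduction}
Does a mediator have any use for burned money? She can discourage a false report in two ways: by attaching a wasteful payment to it, or by answering it with a noisy recommendation. Payments can be set freely, whereas noise must leave the Receiver willing to obey. One would therefore expect a mediator who is given the first instrument to use it.

Liu and Yu \cite{LY} confirm this expectation when the Sender's payoff does not depend on his type. Generically, once the burning budget is large, a larger budget strictly benefits the Sender unless his value is that of cheap talk. They give a two-type example in which this fails with state-dependent preferences, and they leave the analysis of such preferences open.

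We study the question in the standard state-dependent environment, the quadratic model of Crawford and Sobel \cite{CS}, with a general prior. Our main result, Theorem~\ref{thm:main}, says that money burning is useless when the bias is small. The statement is exact: on an interval of biases the Sender's value does not depend on the budget, and each unit burned costs him at least a fixed amount. The prior density need only be positive and Lipschitz on a compact interval. No hazard-rate or concavity condition is imposed.

The reason is that noise has a by-product. Recommending an action in a higher state gives the Receiver a reason to obey that recommendation, while recommending it in a lower state weakens that reason. This support has a shadow price. We show that the price is bounded away from zero at low actions and nearly zero at the highest actions. Spreading out a type's recommendation therefore supplies support where it is valuable and consumes it where it is almost free. Burning deters imitation equally well but supplies nothing.

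The theorem cannot be explained by money burning being ineffective when interests are close. For some priors, voluntary burning strictly improves on cheap talk at every small bias (Proposition~\ref{prop:ct}). The mediator then does strictly better without burning anything, so the two instruments are substitutes.

They can be complements when the conflict is large. Theorem~\ref{thm:large} gives, for every prior, the exact biases at which mediation with and without burning ceases to beat silence. Burning extends the range if and only if the mean residual life of the type somewhere exceeds its initial value. Finally, Proposition~\ref{prop:dhr} shows that the existence of a highest type matters. With a strictly decreasing hazard rate on the half-line, the optimal mechanism burns money at every small bias and needs no mediator.

\subsection{Related Literature}
Mediated communication originates with Myerson \cite{My} and Forges \cite{Fo}. The protocol we study is that of Liu and Yu \cite{LY}, who build on the analyses of finite games in \cite{Sa,CD}. In the Crawford--Sobel model, Goltsman, H\"orner, Pavlov and Squintani \cite{GHPS} solve for optimal mediation under a uniform prior, and Blume, Board and Kawamura \cite{BBK} show that a noisy channel attains the same payoff. Alonso and Rantakari \cite{AR} identify quadratic games in which cheap talk is already optimal. These results rest on explicit solutions. We prove an exact property of the optimum for general priors without solving for it.

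Burning without a mediator is studied in \cite{AB,Ka,KV}. Karamychev and Visser \cite{KV} characterize Sender-optimal equilibria and show that burning can help even under a uniform prior. Dilm\'e \cite{Di} studies cheap talk with a small bias, and the cheap-talk estimate behind Proposition~\ref{prop:ct} is of the kind obtained there. Hazard rates govern the use of burned money in allocation problems \cite{HR}, and Proposition~\ref{prop:dhr} follows that logic.

Ivanov \cite{Iv} gives a condition under which mediation beats silence and relates it to the value of delegation \cite{AM}. We do not claim the sufficiency half of Theorem~\ref{thm:large}(i) as new. Dai and Merotto \cite{DM} obtain exact thresholds for informative mediation in a different class of linear-quadratic games.

Our proof borrows three ideas. That the variance of the action can play the role of a payment is known from delegation \cite{GHPS,KM}, where there is no obedience constraint. Prices for obedience constraints come from persuasion \cite{Ko,KCW}. The iteration over scales in the appendix is modeled on regularity proofs for elliptic equations.

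\section{Model}\label{sec:model}
\subsection{Basic Setup}
\paragraph{Primitives.} The Sender (he) privately observes $\theta\in[0,1]$. The prior $F$ has mean $\nu$ and a strictly positive, Lipschitz density $f$. The Receiver (she) chooses $a\in\mathbb R$. If the amount $\tilde T\ge0$ is burned, the Sender gets $-(a-\theta-b)^2-\tilde T$ and the Receiver gets $-(a-\theta)^2$. The number $b\in(0,1)$ is the bias.

\paragraph{Mechanisms.} Following \cite{LY}, a mechanism for mediated communication with money burning (MDMB) maps each report to a lottery over pairs consisting of a message and an amount $\tilde T\in[0,C]$. Here $C\in[0,\infty]$ is the budget. The case $C=0$ is ordinary mediated communication (MD). The mechanism is fixed first. The Sender then learns his type and reports, and the Receiver observes the message and the amount and acts.

\paragraph{Equilibrium.} We use perfect Bayesian equilibrium. Let $\V_C$ be the supremum of the Sender's ex ante payoff over all mechanisms with budget $C$ and all their equilibria.

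\subsection{Simplifying the Problem}
An equilibrium gives each type $\theta$ a lottery $\pi_\theta$ over actions in $[0,1]$ and an expected burn $T(\theta)\ge0$. Write $\E_\theta$ and $\Var_\theta$ for moments under $\pi_\theta$, and let
\[
y(\theta)=\E_\theta a,\qquad L(\theta)=\E_\theta(a-\theta-b)^2+T(\theta)
\]
be the mean action and the interim loss. By the usual envelope argument, no type gains by imitating another if and only if
\begin{equation}\tag{IC}\label{IC}
y\text{ is nondecreasing},\qquad L(\theta)=L(0)+2\int_0^\theta\big(t+b-y(t)\big)\,dt .
\end{equation}
The Receiver chooses her posterior mean, so
\begin{equation}\tag{O}\label{O}
\E[\theta\mid a]=a .
\end{equation}
Conversely, \eqref{IC}, \eqref{O} and $T\equiv0$ define an equilibrium of MD. Our upper bounds use only \eqref{IC} and \eqref{O}, so they also hold if the Receiver cannot observe the burning.

It is convenient to pass to a grid $\Theta_h=\{0,h,2h,\dots,1\}$. Round $\theta$ randomly to one of the two adjacent grid points, without changing its mean. Let $F_h$ be the resulting distribution and $w(\theta)$ its weights. For $\eps\in[0,1)$, consider the program
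\begin{equation}\tag{P}\label{P}
\begin{aligned}
\min_{\pi,\,T\ge0}\ \ &\sum_{\theta\in\Theta_h}w(\theta)\big(L(\theta)-\eps T(\theta)\big)\\
\text{s.t.}\ \ &\text{\eqref{O} under }F_h,\qquad y(\theta)\le y(\theta+h),\\
&L(\theta+h)-L(\theta)=2h\big(\theta+\tfrac h2+b-y(\theta+h)\big).
\end{aligned}
\end{equation}
The objective refunds a fraction $\eps$ of the burned money, which favors burning.

\begin{lemma}\label{lem:approx}
Fix $b$ and $\eps$. Suppose that \eqref{P} has a solution with $T\equiv0$ for all small $h$. Then $\V_0$ is attained, and every equilibrium of every MDMB gives the Sender at most $\V_0-\eps\,\E\tilde T$.
\end{lemma}

\section{Sender-optimal Equilibrium Payoffs}\label{sec:dual}
We now attach prices to the constraints of \eqref{P}. A type $\theta$ \emph{uses} $a$ if $\pi_\theta(\{a\})>0$, and he \emph{burns} if $T(\theta)>0$.

\begin{proposition}\label{prop:dual}
Program \eqref{P} has a solution in which finitely many actions are used. For any such solution there are a probability measure $G$ on $\Theta_h$, functions $m,p\ge0$ on $\Theta_h$, and a function $q:[0,1]\to\mathbb R$ with the following properties. Put $r(\theta)=G(\{\theta\})/w(\theta)$, $\Lambda(t)=G[0,t]-F_h[0,t]$, $m(-h)=m(1)=\Lambda(-h)=0$, and
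\begin{equation}\label{s}
s(\theta)=2b\,r(\theta)+\frac{2h\Lambda(\theta-h)+m(\theta-h)-m(\theta)}{w(\theta)} .
\end{equation}
\begin{enumerate}
\item[(i)] $r(\theta)\ge\eps$, with equality if $\theta$ burns, and $m(\theta)=0$ if $y(\theta)<y(\theta+h)$.
\item[(ii)] For all $\theta\in\Theta_h$ and $a\in[0,1]$,
\begin{equation}\label{price}
\big(q(a)-s(\theta)\big)(\theta-a)-r(\theta)(\theta-a)^2\le p(\theta),
\end{equation}
with equality if $\theta$ uses $a$.
\end{enumerate}
\end{proposition}

The measure $G$ is the counterpart of the Sender's subjective prior in \cite{LY}. The number $q(a)$ is the price of supporting the recommendation $a$. Each type behaves as if he earned $q(a)(\theta-a)$, were paid $s(\theta)$ per unit of action, and were charged $r(\theta)$ per unit of squared error. A type who burns faces almost no charge, because extra variance merely replaces burned money.

For $a\neq\theta$, define
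\[
\hat q_\theta(a)=s(\theta)+r(\theta)(\theta-a)+\frac{p(\theta)}{\theta-a}.
\]
Then \eqref{price} says that $q\le\hat q_\theta$ below $\theta$ and $q\ge\hat q_\theta$ above $\theta$, with equality at the actions that $\theta$ uses. In particular, $q(a)\ge s(\theta)$ at a used action below $\theta$, and $q(a)\le s(\theta)$ at a used action above $\theta$. The next lemma compares two types. Subscripts indicate the type at which $s,r,p$ are evaluated.

\begin{lemma}\label{lem:compare}
Let $\theta_1<\theta_2$.
\begin{enumerate}
\item[(i)] If $\theta_2$ uses $a_+\ge\theta_2$ and $\theta_1$ uses $a>a_+$, then $s_1\ge s_2-2r_2(a-\theta_1)$.
\item[(ii)] If $\theta_2$ uses $a_-<\theta_1$ and $\theta_1$ uses $a<a_-$, then $s_1\ge s_2-2p_1/(\theta_1-a_-)$.
\end{enumerate}
The mirror statements, obtained by changing the signs of all types, all actions, $q$ and $s$, also hold.
\end{lemma}

\section{Money Burning Does Not Improve Mediation under a Small Conflict}\label{sec:main}

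\begin{theorem}\label{thm:main}
For every strictly positive Lipschitz density $f$ on $[0,1]$ there are $\bar b>0$ and $\eps>0$ such that, for all $b\in(0,\bar b)$, every equilibrium of every MDMB gives the Sender at most
\[
\V_0-\eps\,\E\tilde T .
\]
Hence $\V_C=\V_0$ for all $C\in[0,\infty]$. This value is attained, and every optimal equilibrium burns nothing almost surely.
\end{theorem}

The proof rests on the following bounds. From now on $K$ and $c$ denote large and small positive constants that depend only on $f$ and may change from line to line. The symbol $o(1)$ denotes a quantity that tends to zero with $\max\{b,\eps\}$, uniformly over $h\le b^5$ and over the solutions and multipliers of Proposition~\ref{prop:dual}. Put $a^*=1-b^{9/16}$.

\begin{proposition}\label{prop:bounds}
There are $c_0>0$ and $\delta\in(0,\frac14)$, depending only on $f$, such that for all small $b$ and $\eps$ and all $h\le b^5$:
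\begin{enumerate}
\item[(a)] $L(0)=o(b^2)$, $L(\theta)\le K(b^2+b\theta)$ for all $\theta$, and $L(1)\ge cb$;
\item[(b)] $\Lambda\ge c_0$ on $[2b/3,\delta]$, and $q\ge c_0$ on $[3b/4,\delta]$;
\item[(c)] $q\ge-K$ on $[3b/4,1]$, and $q\ge-Kb^{1/4}$ on $[1-b^{1/4},1]$;
\item[(d)] $q(a)\le K(1-a+b^{1/8})$ for $a\le a^*$, and $q\le c_0/4$ on $[1-\delta,a^*]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof Overview]
Every type's recommendation is concentrated near the type himself. If an interior type burned, parts (b) and (d) would make it profitable to move a little probability to a low action and to $a^*$, keeping the mean fixed. So interior types do not burn.

Near an endpoint there is no room for such a spread, and we use the monotonicity constraint instead. Consider all types who share the mean action of a burning type. Those who do not burn have more variance, so they use more extreme actions. Lemma~\ref{lem:compare} then carries a bound on $s$ to the edge of this group, where the multiplier $m$ vanishes and \eqref{s} gives the opposite bound.

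The hardest part is (b), which must hold down to distances of order $b$ from the lowest type. We first show that $G$ has mass bounded away from zero in $[0,b^{1/8}]$. An iteration over dyadic scales then shows that a fixed amount of it lies in $[0,2b/3]$.
\end{proof}

\section{The Value of MDMB under a Large Conflict}\label{sec:large}
Silence gives the Sender $\V_\varnothing=-\Var(\theta)-b^2$. Let $\mrl(t)=\E[\theta-t\mid\theta>t]$ be the mean residual life, so that $\mrl(0)=\nu$. Define
\[
b_0=\sup_{t\in[0,1)}\frac{\mrl(t)+\nu-t}{2},\qquad b_\infty=\sup_{t\in[0,1)}\mrl(t).
\]

\begin{theorem}\label{thm:large}
\begin{enumerate}
\item[(i)] $\V_0>\V_\varnothing$ if and only if $b<b_0$.
\item[(ii)] For every $C\ge1$, $\V_C>\V_\varnothing$ if and only if $b<b_\infty$.
\item[(iii)] $b_0\le b_\infty$, with strict inequality if and only if $\mrl(t)>\nu$ for some $t$.
\end{enumerate}
\end{theorem}

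Thus money burning strictly improves mediation at every $b\in[b_0,b_\infty)$. The improving mechanism uses both instruments: after a high report, the mediator occasionally certifies the report and burns money, and otherwise says nothing. For the uniform prior both thresholds equal $1/2$, the value found in \cite{GHPS}. For $f(\theta)\propto(1+k\theta)^{-3}$ with $k$ large, the mean residual life initially rises. Under this prior burning is useless at small biases and strictly valuable at some larger ones.

\section{Discussions}\label{sec:disc}
\subsection{Money Burning without a Mediator}
If $C\ge2b$, the game with voluntary burning and no mediator has a separating equilibrium in which type $\theta$ burns $2b\theta$. Its expected loss is $b^2+2b\nu$.

\begin{proposition}\label{prop:ct}
Suppose that $f$ is continuously differentiable and
\[
\Gamma:=\frac13\int_0^1f(\theta)^{2/3}\int_\theta^1f(t)^{1/3}\,dt\,d\theta>\nu .
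\]
For all small $b$, the Sender strictly prefers the separating equilibrium to every cheap-talk equilibrium, and he strictly prefers optimal MD to the separating equilibrium.
\end{proposition}

The condition holds for $f(\theta)\propto(1+k\theta)^{-3}$ with $k$ large, since then $\Gamma\sim\frac{2\log k}{3k}$ and $\nu\sim\frac1k$. Here mediation strictly beats cheap talk and yet the budget has no value. Under transparent motives, this is the combination that the main theorem of \cite{LY} generically rules out.

\subsection{The Role of the Highest Type}
Suppose instead that $\theta\in[0,\infty)$ has finite variance and a positive continuous density, and that $H=(1-F)/f$ is strictly increasing. For $y_0\in[0,\nu]$, put $W_{y_0}(t)=\max\{0,\int_0^t(y_0-\theta)\,dF\}$.

\begin{proposition}\label{prop:dhr}
For every $b$,
\[
\V_\infty=-\min_{y_0\in[0,\nu]}\Big\{(y_0-b)^2+2b\nu+2\int_0^\infty W_{y_0}\,dH\Big\}.
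\]
This value is attained without a mediator: types below a cutoff pool at no cost, and the others separate by burning. If $b<\nu$, no equilibrium of MD attains it.
\end{proposition}

\section{Concluding Remarks}
When the Sender's preferences depend on the state, the value of money burning depends on the size of the conflict. With a small conflict and bounded types, a mediator strictly prefers noise to burning, whatever the shape of the prior. With a large conflict, burning can make beneficial communication possible where mediation alone cannot.

We have not computed $\bar b$, and we have not determined the value of burning at every intermediate bias. The proof also uses quadratic payoffs, under which a lottery matters to the Sender only through its mean and variance. Whether Theorem~\ref{thm:main} holds for all smooth Crawford--Sobel preferences remains open.

\appendix
\section*{Appendix}
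\section{Omitted Proofs}
We extend any feasible point of \eqref{P} to $[0,1]$ by giving every type in $(\theta-h,\theta]$ the lottery and burn of the grid type $\theta$. The constraints of \eqref{P} say exactly that the extension satisfies \eqref{IC}.

\subsection{Omitted Proofs in Sections \ref{sec:model} and \ref{sec:dual}}
\begin{proof}[Proof of Lemma \ref{lem:approx}]
Take $(\pi,T)$ satisfying \eqref{IC} and \eqref{O}, and round $\theta$ to the grid independently of $a$. Unbiased rounding preserves \eqref{O}. The new mean action $y_h(\theta)$ is an average of $y$ over $[\theta-h,\theta+h]$. It is nondecreasing, because the averaging weights are ordered by likelihood ratio.

Set $L_h(0)=L(0)+K'h$ and define $L_h$ by the recursion in \eqref{P}. Since $y$ is monotone and bounded, $L_h=L+K'h+O(h)$ on the grid, where the $O(h)$ term does not depend on $K'$. The implied burn of each grid type is the corresponding average of $T$, plus $K'h+O(h)$. It is nonnegative for large $K'$. So the value of \eqref{P} is at most $\E[L-\eps T]+O(h)$.

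Now take solutions with $T\equiv0$ and extend them to $[0,1]$. Under $F$ they satisfy $\E[\psi(a)(\theta-a)]=O(h)$ for each bounded $\psi$. Along a subsequence, the joint laws of $(\theta,a)$ converge weakly, the losses converge uniformly to some $L^\circ$, and the mean actions converge pointwise to some $y^\circ$ by Helly's theorem. The limit law satisfies \eqref{O}, and $(y^\circ,L^\circ)$ satisfies \eqref{IC}. For almost every $\theta$, the limit lottery has mean $y^\circ(\theta)$ and loss $L^\circ(\theta)$ with no burning. Give each remaining type a measurably chosen weak limit of the lotteries of such types approaching him. This preserves incentive compatibility. We obtain an equilibrium of MD with $\E L^\circ\le\E[L-\eps T]$ for every $(\pi,T)$ satisfying \eqref{IC} and \eqref{O}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
The vectors $(\E_\theta a,\E_\theta a^2)_{\theta\in\Theta_h}$ compatible with \eqref{O} form a compact convex set. By Carath\'eodory's theorem, each is attained with finitely many actions. Such a vector and $L(0)$ determine $L$ and $T$ affinely. The objective increases in $L(0)$, so a solution exists.

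Full revelation with a large $L(0)$ satisfies $T\ge0$ and monotonicity strictly. Hence these constraints have multipliers $\gamma\ge0$ and $m\ge0$ with complementary slackness. Put $G(\{\theta\})=\eps w(\theta)+\gamma(\theta)$, which gives (i). The first-order condition in $L(0)$ says that $G$ has mass one. Summation by parts gives
\[
\int L\,d(F_h-G)=\sum_{\theta<1}\Lambda(\theta)\big(L(\theta+h)-L(\theta)\big).
\]
Substituting the recursion for $L$ into the Lagrangian shows that $\pi$ maximizes $\sum_\theta w(\theta)\E_\theta\psi_\theta(a)$ subject to \eqref{O}, where $\psi_\theta(a)=s(\theta)(a-\theta)-r(\theta)(a-\theta)^2$.

This is a persuasion problem with finitely many states and an interior prior. Let $p$ define a supporting hyperplane to its concavified value at the prior. Then $\sum_\theta w(\theta)p(\theta)$ is the optimal value, and every belief with mean $a$ gives $\psi_\theta(a)-p(\theta)$ a nonpositive expectation. By linear programming duality there is, for each $a$, a number $q(a)$ satisfying \eqref{price} for all $\theta$. Averaging \eqref{price} under the solution and using \eqref{O} gives an equality, so \eqref{price} binds at every used pair. Taking $a=\theta$ shows that $p\ge0$.
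\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
(i) If $a_+=\theta_2$, then $p_2=0$ and $s_1\ge q(a)\ge s_2-r_2(a-\theta_2)$. Otherwise let $d_i=a-\theta_i$ and $d_i'=a_+-\theta_i$. The difference $q(a)-q(a_+)$ is at most the corresponding difference of $\hat q_{\theta_1}$ and at least that of $\hat q_{\theta_2}$. Dividing by $a-a_+$ gives
\[
\frac{p_1}{d_1d_1'}-r_1\ge\frac{p_2}{d_2d_2'}-r_2 .
\]
Since $d_1'\ge d_2'$, it follows that
\[
s_1\ge q(a)+\frac{p_1}{d_1}\ge q(a)+\frac{p_2}{d_2}-r_2d_1'\ge s_2-r_2d_2-r_2d_1'\ge s_2-2r_2d_1 .
\]
(ii) The same comparison for $q(a)-q(a_-)$ gives $r_1\le r_2+p_1/(\theta_1-a_-)^2$. Therefore
\[
s_2+r_2(\theta_2-a_-)\le q(a_-)\le\hat q_{\theta_1}(a_-)\le s_1+r_2(\theta_1-a_-)+\frac{2p_1}{\theta_1-a_-}.
\]
The mirror statements hold because \eqref{price} is invariant under the change of signs.
\end{proof}

\subsection{Omitted Proofs in Section \ref{sec:main}}
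In this subsection $\E$ refers to $F_h$ and the solution of \eqref{P}, and $\E[X;A]$ means $\E[X\mathbf 1_A]$. Extend $m$ to a right-continuous step function with $m(0-)=0$. Define
\begin{gather*}
\sigma(\theta)=\E_\theta(a-\theta)^2,\qquad e=L-b^2,\qquad \lambda=\Lambda/f,\qquad d\mu=p\,dF_h+m\,dt,\\
W(t)=\E[a-\theta;\theta\le t],\qquad \Phi(t)=\E[q(a)(a-\theta);\theta\le t],\\
z=\sqrt{L(0)},\qquad \ell=z+b,\qquad Q_t=\ell^2+bt .
\end{gather*}
The measure $\mu$ is nonnegative. Since $G$ is a probability measure, $|\Lambda|\le1$, $\Lambda(t)\le F_h(t,1]$, and $\Lambda(t')\ge\Lambda(t)-K(t'-t+h)$ for $t'\ge t$.

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
\textbf{Step 1: the size of the loss.} Let $X_t$ be the event that $\theta\le t<a$ or $a\le t<\theta$. By \eqref{O},
\begin{equation}\label{cross}
W(t)=\E[\,|a-\theta|;X_t]\ge0,\qquad \Phi(t)=\E[\,q(a)|a-\theta|;X_t].
\end{equation}
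Since $2(y-\theta)=2b-L'$, integration by parts gives
\begin{equation}\label{energy}
2W(t)+f(t)L(t)=\mathcal E(t)+O(h),\qquad \mathcal E(t):=f(0)z^2+2bF(t)+\int_0^tLf' .
\end{equation}
Thus $|\mathcal E'-2bf|\le K(\mathcal E+Kh)$. By Gronwall's inequality, $\mathcal E(t)$ lies between $c(z^2+bt)$ and $K(z^2+bt)$, up to $O(h)$. In particular,
\begin{equation}\label{size}
L(t),\ \sigma(t),\ W(t)\le KQ_t,\qquad L(1)\ge cb .
\end{equation}
By \eqref{O}, $\int_0^1W=\E\sigma$ and $\E L=b^2+\E[\sigma+T]$. Integrating \eqref{energy} therefore shows that $\E[\sigma+T]\ge c(z^2+b)$. Full revelation with $L(0)=b^2$ is feasible in \eqref{P} and has value $O(b)$. Hence
\begin{equation}\label{order}
z^2\le Kb,\qquad cb\le\E[\sigma+T]\le Kb .
\end{equation}

\textbf{Step 2: two consequences of \eqref{price}.} By \eqref{s}, for $\psi=\theta-a$ or $\psi=y-\theta$ and any interval $I$,
\begin{equation}\label{sint}
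\int_Is\psi\,dF_h=2\int_I\Lambda\psi\,d\theta+2b\int_I\psi\,dG-\int_I\psi\,dm+O(h).
\end{equation}

First, average the equality in \eqref{price} under $\pi_\theta$. Since $e=\sigma-2b(y-\theta)+T$ and $rT=\eps T$, the result is
\[
p=\E_\theta[q(a)(\theta-a)]+(s-2br)(y-\theta)-re+\eps T .
\]
Sum this over $\theta\le t$, use \eqref{sint}, and integrate by parts. We have
\begin{align*}
2\int_0^t\Lambda(y-\theta)&=2b\int_0^t\Lambda-\Lambda(t)e(t)+\int_{[0,t]}e\,d(G-F_h),\\
\int_{[0,t]}(y-\theta)\,dm&=m(t)(y(t)-t)+\int_0^tm,
\end{align*}
where the second identity uses Proposition~\ref{prop:dual}(i). With $J(t)=\E[\sigma+(1-\eps)T;\theta\le t]-2bW(t)$, we obtain
\begin{equation}\label{identity}
\mu[0,t]+J(t)+\Lambda(t)e(t)+m(t)(y(t)-t)+\Phi(t)=2b\int_0^t\Lambda+O(h).
\end{equation}
At $t=1$ the terms $\Lambda$, $m$, $W$ and $\Phi$ vanish. So \eqref{order} gives
\begin{equation}\label{total}
\mu[0,1]\le Kb,\qquad \int_0^1\Lambda\ge c .
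\end{equation}

Second, fix $a$ and sum the inequality \eqref{price} over $I=(x_1,x_2]$, where $x_1\le a\le x_2$. We allow $x_1=0-$, meaning that $I=[0,x_2]$ and $\Lambda(x_1)=0$. Use \eqref{sint}, the bound $-\int_I(\theta-a)\,dm\le\int_Im$, and $dG=d\Lambda+dF_h$. This yields
\begin{multline}\label{test}
q(a)\int_I(\theta-a)\,dF_h\le\mu(I)+\Lambda(x_2)(x_2-a)^2-\Lambda(x_1)(x_1-a)^2\\
+\int_I(\theta-a)^2dF_h+2b\int_I(\theta-a)\,dG+O(h).
\end{multline}
Taking $a$ to be an endpoint of $I$, and writing $d=|x-a|\ge b$, we get
\begin{align}
q(a)&\le2\lambda(x)+Kd+K\frac{\mu(a,x]}{d^2}+K\frac bd\,G(a,x] &&\text{if }a<x,\label{upper}\\
q(a)&\ge2\lambda_0-(\kappa+K|\lambda_0|)d-K\frac{\mu(x,a]}{d^2}-Kb &&\text{if }a>x\text{ and }\lambda_0\le\lambda(x).\label{lower}
\end{align}
Here $\kappa$ is the supremum over $x<a$ of $\int_x^a(a-\theta)^2dF\big/\big((a-x)\int_x^a(a-\theta)\,dF\big)$. Since $f$ is bounded above and away from zero, $\kappa<1$.

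\textbf{Step 3: a local inequality.} Fix $\rho\ge b$, a point $x\le1-3\rho$, and a level $\lambda_0\le\lambda(x)$ with $|\lambda_0|\le K$. Put $a'=x+\rho$ and
\[
\omega=\sup_{a\ge a'}\frac{\mu(x,a]}{(a-x)^2},\qquad
\Omega=a'\int_{\theta>x+2\rho}\frac{p(\theta)\sigma(\theta)}{(\theta-a')^3}\,dF_h .
\]
Choose $t\in[x+2\rho,x+3\rho]$ with $m(t)\le\mu(x,x+3\rho]/\rho\le9\omega\rho$. We bound $q(a)-2\lambda_0$ from below on $X_t$ in three cases.
\begin{itemize}
\item If $\theta\le t<a$, then \eqref{lower} gives the bound $-(\kappa+K|\lambda_0|)(a-\theta)-K(\rho+\omega)$.
\item If $a'\le a\le t<\theta$, then \eqref{lower} gives the bound $-K(\rho+\omega)$.
\item If $a<a'$ and $\theta>t$, then $q(a)=\hat q_\theta(a)$ and $q(a')\le\hat q_\theta(a')$. So
\[
q(a)\ge q(a')-\frac{p(\theta)(a'-a)}{(\theta-a)(\theta-a')},
\]
and the previous bound applies to $q(a')$. Type $\theta$ receives an action below $a'$ with probability at most $\sigma(\theta)/(\theta-a')^2$.
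\end{itemize}
By \eqref{cross} and \eqref{size}, it follows that
\[
\Phi(t)\ge2\lambda_0W(t)-(\kappa+K|\lambda_0|)\E[\sigma;\theta\le t]-K(\rho+\omega)Q_t-\Omega .
\]
Next, $\Lambda(t)\ge\lambda_0f(t)-K\rho$ and $-b^2\le e(t)\le KQ_t$, so
\[
\Lambda(t)e(t)\ge\lambda_0f(t)e(t)-b^2\big(\Lambda(t)-\lambda_0f(t)\big)_+-K\rho Q_t .
\]
By \eqref{energy}, $2W(t)+f(t)e(t)=f(0)e(0)+2bF(t)+\int_0^tef'+O(h)$, and the last integral is at most $K\E[\sigma+T;\theta\le t]+KbQ_t$ in absolute value. Finally, $|y(t)-t|\le K\sqrt{Q_t}$. Inserting these estimates in \eqref{identity} gives
\begin{multline}\label{local}
\mu[0,t]+\lambda_0f(0)e(0)+2b\int_0^t(\lambda_0f-\Lambda)+(1-\eps-\kappa-K|\lambda_0|)\,\E[\sigma+T;\theta\le t]\\
\le b^2\big(\Lambda(t)-\lambda_0f(t)\big)_++K\big(\rho Q_t+\omega Q_t+\omega\rho\sqrt{Q_t}\big)+\Omega .
\end{multline}

\textbf{Step 4: $G$ has mass near zero.} By \eqref{total}, $\Lambda\ge c$ at some point, and any such point is bounded away from $1$. Fix a constant $\lambda_0>0$ so small that $\lambda\ge\lambda_0$ at that point and $1-\eps-\kappa-K\lambda_0\ge0$ for small $\eps$. Let $x$ be the first point with $\lambda(x)\ge\lambda_0$, and take $\rho=b^{1/4}$.

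By \eqref{size}--\eqref{order} and \eqref{total}, we have $Q_t\le Kb$, $\omega\le K\rho^2$ and $\Omega\le Kb\rho$. So the right side of \eqref{local} is at most $Kb\rho$. As $e(0)\ge-b^2$ and $t-x\le3\rho$, we get $\int_0^x(\lambda_0f-\Lambda)\le Kb^{1/4}$. The integrand is nonnegative. Hence either $x\le b^{1/8}$, or $\lambda_0f-\Lambda\le Kb^{1/8}$ somewhere in $[0,b^{1/8}]$. In both cases
\begin{equation}\label{macro}
G[0,b^{1/8}]\ge c .
\end{equation}

\textbf{Step 5: iteration.} Define
\begin{align*}
B(x)&=\mu[0,x]+\int_{[0,x]}(z^2-b^2+2b\theta)\,dG,\\
D(R)&=\mu(2b,R]+z^2G[0,R]+b\int_{(2b,R]}\theta\,dG\qquad(R\ge2b).
\end{align*}
The function $B$ is nondecreasing on $[b/2,1]$. Apply \eqref{test} with $I=[0,2b]$ and $a=\E[\theta\mid\theta\in I]=b+O(b^2)$. The left side vanishes, which leaves $B(2b)\ge z^2G[0,2b]-Kb^3$. Since $2b\theta-b^2\ge b\theta$ for $\theta\ge b$,
\begin{equation}\label{DB}
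D(R)\le B(R)+Kb^3 .
\end{equation}

Now use \eqref{local} with $\lambda_0=\lambda(x)$ and $\rho\le x/3$. For $\theta\le t$ we have $\lambda(x)f(\theta)=G[0,x]+O(x)$ and $\Lambda(\theta)=G[0,\theta]+O(x)$. Also $\E[\sigma+T;\theta\le t]\le KxQ_x$. Hence
\begin{equation}\label{Bx}
B(x)\le K\big(b\rho\,G(x,x+3\rho]+xQ_x+\omega Q_x+\omega\rho\sqrt{Q_x}\big)+\Omega .
\end{equation}

Let $\eta\le1/3$ and $A\ge\max\{4,1/\eta\}$ be constants to be chosen, and put
\[
N=\sup_{A\ell\le R\le1}\frac{D(R)}{Q_R\sqrt R}<\infty .
\]
Until they are chosen, $K$ does not depend on $\eta$ or $A$. For $R\ge1/4$ the ratio is at most $K$, because $D(1)\le Kb$. For $R\in[A\ell,1/4]$, take $\rho=\eta R$. By averaging, there is $x\in[R,2R]$ with $G(x,x+3\rho]\le3\eta\,G(R,3R]$. Then
\begin{gather*}
b\rho\,G(x,x+3\rho]\le3\eta^2D(3R)\le K\eta^2NQ_R\sqrt R,\\
\omega\le K\eta^{-2}\sup_{a\ge R}\frac{D(a)}{a^2}\le K\eta^{-2}NQ_RR^{-3/2},\\
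\Omega\le K\eta^{-3}R\sum_{k\ge0}\frac{Q_{2^kR}}{(2^kR)^3}\,NQ_{2^kR}\sqrt{2^kR}\le K\eta^{-3}NQ_R^2R^{-3/2}.
\end{gather*}
The last line splits the integral into the intervals $(2^kR,2^{k+1}R]$ and uses $Q_{2^kR}\le2^kQ_R$. Since $Q_R/R^2\le2/A$, inequality \eqref{Bx} gives
\[
B(R)\le B(x)\le K\big[1+(\eta^2+\eta^{-3}A^{-1/2})N\big]Q_R\sqrt R .
\]
Choose $\eta$ small and then $A$ large. With \eqref{DB} we obtain $N\le K+N/2$. Therefore
\begin{equation}\label{decay}
B(R),\ D(R)\le KQ_R\sqrt R\qquad\text{for }A\ell\le R\le1/4 .
\end{equation}

\textbf{Step 6: parts (a) and (b).} Since $D(2R)\ge cQ_R\,G(R,2R]$, inequality \eqref{decay} gives $G(R,2R]\le K\sqrt R$. Summing over dyadic intervals, $G(A\ell,b^{1/8}]\le Kb^{1/16}$. So \eqref{macro} implies $G[0,A\ell]\ge c$. Then $cz^2\le D(A\ell)\le K\ell^{5/2}$. As $\ell=z+b$ tends to zero, this forces $z=o(b)$. Together with \eqref{size}, this proves (a).

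Now $D(A\ell)=o(b^2)$, so $G[0,2b]\ge c$. Also $B(x)\le o(b^2)$ for $x\in[b/2,4b]$. At $x=2b$ this gives
\[
-b^2G[0,2b/3]+\tfrac13b^2G(2b/3,2b]\le o(b^2).
\]
Hence $G[0,2b/3]\ge c$, and so $\Lambda\ge c$ on $[2b/3,\delta]$ for a small constant $\delta$.

For $a\in[3b/4,4b]$, inequality \eqref{test} with $I=[0,a]$ gives
\[
q(a)\int_{[0,a]}(a-\theta)\,dF_h\ge(2ab-b^2+z^2)\,G[0,a]-B(a)-Kb^3\ge cb^2 ,
\]
so $q(a)\ge c$. For $a\in[4b,\delta]$, use \eqref{lower} with $x=a/2$. By (a) and \eqref{decay}, $\mu(x,a]/a^2\le D(a)/a^2=o(1)$. So $q(a)\ge c-Ka-o(1)$. This proves (b) after decreasing $\delta$. Applying \eqref{lower} with $x=a-\delta/2$ also gives $q(a)\ge-K$ for $a\in[\delta,1]$.

\textbf{Step 7: parts (c) and (d).} Take $\rho=b^{1/4}$, $x=1-2\rho$ and $a'=x-\rho$. Choose $t\in[x-3\rho,x-2\rho]$ with $m(t)\le Kb/\rho$. By \eqref{upper}, $q(a)\le2\lambda(x)+K(x-a)$ for $a\le a'$. If $\theta\le t$ uses $a>a'$, then, as in Step 3,
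\[
q(a)\le q(a')+\frac{p(\theta)(a-a')}{(a-\theta)(a'-\theta)},
\]
and such actions have probability at most $Kb/\rho^2$. Hence \eqref{cross} gives
\[
\Phi(t)\le2\lambda(x)W(t)+K\rho W(t)+K\E[\sigma;\theta>t]+Kb^2/\rho^2\le2\lambda(x)W(t)+Kb\rho .
\]
Since $\Lambda(t)\le\lambda(x)f(t)+K\rho$, we also have $\Lambda(t)e(t)\le\lambda(x)f(t)e(t)+Kb\rho$. The quantities $|J(1)-J(t)|$, $m(t)|y(t)-t|$ and $b\int_t^1|\Lambda|$ are at most $Kb\rho$. Subtracting \eqref{identity} at $t$ from \eqref{identity} at $1$ gives
\[
0\le\mu(t,1]\le\lambda(x)\big(2W(t)+f(t)e(t)\big)+Kb\rho .
\]
The factor in parentheses lies in $[cb,Kb]$ by Step 1, and $\lambda(x)\le K\rho$. Consequently,
\[
|\lambda(x)|\le K\rho,\qquad G(x,1]\le K\rho,\qquad \mu(x,1]\le Kb^{5/4}.
\]
Inequality \eqref{lower} at this $x$ completes (c).

For (d), use \eqref{upper} with right endpoint $1$, where $\lambda(1)=0$. For $a<x$, the bound \eqref{total} gives $q(a)\le K(1-a)$. For $x\le a\le a^*$, the bounds just obtained give $q(a)\le K\rho+Kb^{5/4}/b^{9/8}\le Kb^{1/8}$. Decreasing $\delta$ once more yields the last claim.
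\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:approx}, it suffices to show that no type burns in the solution of Proposition~\ref{prop:dual} when $b$ and $\eps$ are small and $h\le b^5$. All types below are grid types. Parts (a)--(d) refer to Proposition~\ref{prop:bounds}. Put
\[
\mathcal T=\{\theta:y(\theta)\ge1-b^{17/32}\},\qquad \varphi_\theta(a)=q(a)(\theta-a).
\]

\textbf{Preliminaries.} Each type $\theta$ uses a \emph{main action} $\bar a$ with
\[
|\bar a-\theta|\le b^{7/16},\qquad \bar a>3b/4,\qquad\text{and}\qquad \bar a<1-\tfrac12b^{17/32}\ \text{ if }\theta\notin\mathcal T .
\]
Indeed, $\sigma\le Kb$, so the actions within $b^{7/16}$ of $\theta$ have probability $1-o(1)$. Their conditional mean differs from $y(\theta)$ by at most $K\sigma(\theta)b^{-7/16}\le Kb^{9/16}$. For $\theta\ge1/2$, take the lowest of them. For $\theta<1/2$, suppose that all of them are at most $3b/4$. Then $(\theta-3b/4)_+^2\le2\sigma(\theta)\le K(b^2+b\theta)$. So $\theta\le Kb$, $\sigma(\theta)\le Kb^2$, and $y(\theta)\le3b/4+o(b)$. This contradicts $y(\theta)\ge y(0)\ge b-z=b-o(b)$.

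By \eqref{price} at $\bar a$ and part (c),
\begin{equation}\label{psmall}
p(\theta)\le(K+|s(\theta)|)\,b^{7/16}\qquad\text{whenever }\bar a\ge\theta\text{ or }q(\bar a)\le K .
\end{equation}

Types with the same mean action have the same value of $\Var_\theta+T(\theta)$, by \eqref{IC}. We will also use the following fact, which follows by taking expectations of $(a-a_-)(a-a_+)$.
\begin{itemize}
\item[(V)] Suppose that two lotteries have the same mean, the first is supported in $[a_-,a_+]$, and the second avoids $(a_-,a_+)$. Then the first has a strictly smaller variance, unless the two coincide.
\end{itemize}

\textbf{Case 1: no type $\theta\ge\delta/2$ outside $\mathcal T$ burns.} Suppose that $\theta$ does, so $r(\theta)=\eps$. Let $a_1=\delta/4$, so that $a_1<\bar a<a^*$. Let $\tau=(a^*-\bar a)/(a^*-a_1)\ge a^*-\bar a$. Since $\bar a$ maximizes the left side of \eqref{price},
\[
\varphi_\theta(\bar a)+\eps(a^*-\bar a)\ge\tau\varphi_\theta(a_1)+(1-\tau)\varphi_\theta(a^*).
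\]
By (b), $\varphi_\theta(a_1)\ge c_0\delta/4$. By (c) and (d), $|\varphi_\theta(a^*)|\le Kb^{1/8}(b^{7/16}+a^*-\bar a)$. Hence
\[
c(a^*-\bar a)\le|q(\bar a)|\,b^{7/16}+Kb^{9/16}.
\]
If $\bar a<1-b^{1/4}$, the left side is at least $cb^{1/4}$ and the right side is at most $Kb^{7/16}$. Otherwise $|q(\bar a)|\le Kb^{1/8}$, so the right side is at most $Kb^{9/16}$, while the left side is at least $cb^{17/32}$. Both alternatives are impossible for small $b$.

\textbf{Case 2: no type below $\delta/2$ burns.} Any burning type $\theta\le3\delta/4$ satisfies $q(a^*)\ge s(\theta)-\eps-2p(\theta)$. By (d) and \eqref{psmall}, it follows that
\begin{equation}\label{slow}
s(\theta)\le o(1).
\end{equation}

Suppose that $\theta_0<\delta/2$ burns. He uses no action $a\in(3b/4,\delta]$ with $a\ge\theta_0$. If $a>\theta_0$, we would have $s(\theta_0)\ge q(a)\ge c_0$. If $a=\theta_0$, we would have $p(\theta_0)=0$ and $c_0\le q(3b/4)\le s(\theta_0)+\eps$. Both contradict \eqref{slow}. So his main action lies below him, $\theta_0>3b/4$, and he uses no action in $[\theta_0,\delta]$. Let $a_-$ be his highest action below $\theta_0$, and let $a_+$ be his lowest action above $\delta$, if there is one.

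Let $\beta$ be the highest type with $y(\beta)=y(\theta_0)$. Then $\beta\le\theta_0+K\sqrt b\le3\delta/4$ and $m(\beta)=0$. By \eqref{s} and (b),
\begin{equation}\label{shigh}
s(\beta)\ge2h\Lambda(\beta-h)/w(\beta)\ge c .
\end{equation}
By \eqref{slow}, $\beta$ does not burn. Thus $\beta>\theta_0$ and $\Var_\beta>\Var_{\theta_0}$.

If $a_+$ exists, (V) shows that $\beta$ uses an action below $a_-$ or above $a_+$. If $a_+$ does not exist, then $y(\beta)\le a_-$ and $\Var_\beta>0$, so $\beta$ uses an action below $a_-$. The mirror form of Lemma~\ref{lem:compare} now gives
\[
s(\beta)\le s(\theta_0)+2\eps\qquad\text{or}\qquad s(\beta)\le s(\theta_0)+8p(\beta)/\delta .
\]
By \eqref{psmall} and \eqref{slow}, either inequality contradicts \eqref{shigh}.

\textbf{Case 3: no type in $\mathcal T$ burns.} Types in $\mathcal T$ lie within $K\sqrt b$ of $1$. Call an action $a$ \emph{expensive} if $a>1-\delta$ and $q(a)\ge c_0/2$. By (d), expensive actions exceed $a^*$. We first prove two claims.

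\emph{Claim 1. A type $\theta$ who uses an expensive action $a>\theta$ belongs to $\mathcal T$.}

Suppose not, so that $\bar a<a^*<a$. We have $s(\theta)\ge q(a)\ge c_0/2$. If $\theta\ge1-\delta/2$ and $\bar a<\theta$, then $q(\bar a)\ge s(\theta)$, contrary to (d). In all other cases $\theta<a^*$ and $|\theta-\bar a|\le d$, where $d=a-\theta$. Since $\theta$ uses both $\bar a$ and $a$, and $r(\theta)\ge0$, inequality \eqref{price} gives
\[
\varphi_\theta(a^*)\le\tau\varphi_\theta(\bar a)+(1-\tau)\varphi_\theta(a),\qquad \tau=\frac{a-a^*}{a-\bar a}\le3b^{1/32}.
\]
The left side is at least $-c_0d/4$. The right side is at most $K\tau d-(1-\tau)c_0d/2$. This is impossible for small $b$.

\emph{Claim 2. A type $\theta\in\mathcal T$ who does not burn has $\Var_\theta\ge cb$, and he uses an action $a\le\theta-cb^{15/32}$.}

Type $1$ does not gain by imitating $\theta$, so $cb\le L(1)\le(b+b^{17/32})^2+\Var_\theta$. This gives the first statement. Thus $\E_\theta(1-a)^2\ge cb$, while $\E_\theta(1-a)\le b^{17/32}$. So some used action has $1-a\ge cb^{15/32}$. The second statement follows because $1-\theta\le K\sqrt b$.

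Suppose now that some type in $\mathcal T$ burns. Let $\theta_2$ be the lowest type in $\mathcal T$ who either burns or uses an expensive action above himself. No type $\theta\le\theta_2$ uses an expensive action $a<\theta$. Otherwise, by \eqref{O}, some type below $a$ would also use $a$, and Claim 1 would contradict the choice of $\theta_2$. Therefore \eqref{psmall} applies to every type $\theta\le\theta_2$ in $\mathcal T$.

We have $s_2\ge c_0/2$. This is immediate if $\theta_2$ uses an expensive action above himself. If he burns, it follows from $c_0\le q(\delta)\le s_2+\eps+2p_2$ and \eqref{psmall}. Every action that $\theta_2$ uses below himself thus has $q\ge c_0/2$ and is not expensive, so it is at most $1-\delta$. Let $a_-$ be the highest such action, if there is one. Let $a_+$ be his lowest action weakly above $\theta_2$, which exists because he has a main action.

We also have $r_2\le K$. If $\theta_2$ burns, then $r_2=\eps$. Otherwise $a_-$ exists by Claim 2, and $r_2(\theta_2-a_-)\le q(a_-)-s_2\le K$.

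Let $\theta_1$ be the lowest type with $y(\theta_1)=y(\theta_2)$. Then $\theta_1\in\mathcal T$ and $m(\theta_1-h)=0$. Since $\Lambda(\theta_1-h)\le F_h[\theta_1,1]$, equation \eqref{s} gives $s_1\le2br_1+o(1)$. Either $\theta_1$ burns and $r_1=\eps$, or Claim 2 and (d) give $cb^{15/32}r_1\le K-s_1$. In both cases
\begin{equation}\label{s1}
s_1\le o(1).
\end{equation}
Hence $\theta_1<\theta_2$. By the choice of $\theta_2$, type $\theta_1$ neither burns nor uses an expensive action above himself. In particular, $\Var_{\theta_1}\ge\Var_{\theta_2}$.

The two lotteries differ. If they were equal, $\theta_2$ would not burn, so both types would use an expensive action above $\theta_2$. If $a_-$ exists, (V) therefore shows that $\theta_1$ uses an action above $a_+$ or below $a_-$. If $a_-$ does not exist, then $y(\theta_1)\ge a_+$ and $\Var_{\theta_1}>0$, so $\theta_1$ uses an action above $a_+$. Lemma~\ref{lem:compare} gives
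\[
s_1\ge s_2-2r_2(1-\theta_1)\qquad\text{or}\qquad s_1\ge s_2-4p_1/\delta .
\]
By $r_2\le K$ and \eqref{psmall}, either inequality implies $s_1\ge c_0/2-o(1)$. This contradicts \eqref{s1}.

The three cases cover all types.
\end{proof}

\subsection{Omitted Proofs in Sections \ref{sec:large} and \ref{sec:disc}}
Expectations now refer to $F$ again.

\begin{proof}[Proof of Theorem \ref{thm:large}]
\emph{Necessity.} Let $\chi(\theta)=\E_\theta(a-\nu)^2+T(\theta)\ge0$. By \eqref{IC}, $d\chi=2(\theta+b-\nu)\,dy$. By \eqref{O}, $\Var(a)=\E[(\theta-\nu)y(\theta)]$. Thus
\begin{align*}
\Var(a)+\E T&=\chi(0)+2\int(1-F(t))(t+b-\nu)\,dy(t),\\
\Var(a)&=\int(1-F(t))(t+\mrl(t)-\nu)\,dy(t).
\end{align*}
The Sender's gain over silence is
\[
\Var(a)-\E T=2\int(1-F)(\mrl-b)\,dy-\chi(0),
\]
which is nonpositive if $b\ge b_\infty$. If $T\equiv0$, then $\chi(0)=\int(1-F(t))(\mrl(t)+\nu-t-2b)\,dy(t)$. For $b\ge b_0$ this forces $\chi(0)=0$, so $y(0)=\nu$. Since $y$ is nondecreasing with mean $\nu$, it equals $\nu$ almost surely, and $\Var(a)=0$.

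\emph{Sufficiency in (i).} Let $a_H(t)=\E[\theta\mid\theta>t]$. If $b<b_0$, then $(\nu+a_H(t))/2-t-b$ is positive for some $t$ and negative near $1$. By continuity there is $t\in(0,1)$ with $\nu<t+b<(\nu+a_H(t))/2$. Choose $a_1<\nu$ close to $\nu$, and let $a_2=2(t+b)-a_1\in(\nu,a_H(t))$. The report of whether $\theta>t$ can be garbled into two messages with posterior means $a_1$ and $a_2$. The high report makes $a_2$ more likely, and type $t$ is indifferent between the two actions. So truthful reporting is optimal, and the gain is $\Var(a)>0$.

\emph{Sufficiency in (ii).} By (i), we may assume $b_0\le b<b_\infty$. Choose $t\in(0,1)$ with $\mrl(t)>b$, and write $a_H=a_H(t)$. With probability $\alpha$ after a report above $t$, the mediator recommends $a_H$ and burns
\[
k=(a_L-t-b)^2-(a_H-t-b)^2 .
\]
In all other cases she burns nothing and recommends the posterior mean of that event, $a_L=\nu-O(\alpha)$. We have $k\ge0$ because $b\ge b_0$, and $k\le1$ because $t+b<a_H$. Type $t$ is indifferent between the two outcomes, so truthful reporting is optimal. The gain over silence is
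\[
2\alpha(1-F(t))(a_H-\nu)(\mrl(t)-b)+O(\alpha^2),
\]
which is positive for small $\alpha$.

\emph{Part (iii).} This follows from $\nu\le b_0\le(b_\infty+\nu)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ct}]
Suppose that a cheap-talk equilibrium has $\E L\le b^2+2b\nu$. Step 1 of the proof of Proposition~\ref{prop:bounds}, with $h=0$, gives $L\le Kb$. Almost every type induces a single action \cite{CS}. So $|a-\theta|\le K\sqrt b$ and $L=(a-\theta)^2+o(b)$ almost surely.

Let $g(\theta)=\frac13f(\theta)^{-1/3}\int_\theta^1f^{1/3}$. Then $g(1)=0$, $\E g=\Gamma$, and $f+(fg)'=-2fg'$. Integrating by parts and using \eqref{IC},
\[
\E L=f(0)g(0)L(0)+2b\Gamma-2\E[g'L]+2\E[g(\theta)(\theta-a)].
\]
By \eqref{O}, the last expectation equals $\E[(g(\theta)-g(a))(\theta-a)]=\E[g'L]+o(b)$. Hence $\E L\ge2b\Gamma-o(b)$, a contradiction for small $b$. The second comparison follows from Theorem~\ref{thm:main}, since the separating equilibrium burns money.
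\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dhr}]
Let $W(t)=\int_0^t(y-\theta)\,dF$, which is nonnegative as in \eqref{cross}. Since $L\ge0$ and $\E\theta^2<\infty$, condition \eqref{IC} implies $\int(1-F)(\theta+y)\,d\theta<\infty$. Therefore $H(t)W(t)\le\int_t^\infty(1-F)\theta\,d\theta\to0$, and integration by parts gives
\[
\E L=L(0)+2b\nu+2\int_0^\infty W\,dH .
\]
Let $y_0=y(0)\in[0,\nu]$. Then $L(0)\ge(y_0-b)^2$, and monotonicity of $y$ gives $W\ge W_{y_0}$. This proves the upper bound on $\V_\infty$. The minimum exists by lower semicontinuity.

Both inequalities bind in the following equilibrium. Choose $t_0\le\infty$ with $\E[\theta\mid\theta\le t_0]=y_0$. Types below $t_0$ pool and burn nothing. Each type $\theta>t_0$ reveals himself by burning $(t_0+b-y_0)^2-b^2+2b(\theta-t_0)$. Unexpected amounts induce the belief of the pool. This outcome satisfies \eqref{IC} and requires no mediator.

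If $b<\nu$, every minimizer has $y_0\le b$, because $W_{y_0}$ is nondecreasing in $y_0$. So $t_0<\infty$. Any optimal equilibrium has $W=0$ on $[t_0,\infty)$. By \eqref{cross}, $a=\theta$ almost surely above $t_0$. Without burning this would give $L=b^2$ there, whereas \eqref{IC} requires $L'=2b$.
\end{proof}

\end{document}
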